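\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Seeing within the day:\\ Long memory identifies the roughness of volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask what prices recorded at one fixed frequency reveal about volatility when no parametric model is imposed. We prove that the aliasing problem disappears if the variance contains an independent log-normal factor whose autocovariance decays like a power. The law of daily returns then determines the law of the entire continuous-time price process. Its remaining component is an arbitrary continuous martingale with short memory, which may have rough, non-Gaussian or discontinuous volatility and any form of leverage. Without the power-law factor, the conclusion is false. We also identify log-normal Volterra models in which leverage acts at all horizons. Finally, we show in a semiparametric class that the memory parameter can be estimated at a polynomial rate, whereas the minimax rate for the roughness index lies between two powers of the logarithm of the sample size.

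\bigskip\noindent\textbf{JEL Classification}: C14; C22; C58.

\medskip\noindent\textbf{Keywords}: Aliasing; identification; long memory; minimax rate; roughness; stochastic volatility.
\end{abstract}

\section{Introduction}

Two stylized facts compete to describe the volatility of asset returns. The older one is long memory, a slow decay of the autocovariance function (ACF) at large lags \citep{CR98,ABDL03}. The newer one is roughness, a steep decline of the ACF at the origin \citep{GJR18}. \citet{BLP22} argue that the two should be modeled separately. \citet{BCC26} develop a composite likelihood estimator for this purpose, fit it to realized variance, and conclude that both features are present. They leave open how to account for the fact that volatility is latent.

Their asymptotic theory holds the sampling interval fixed and lets the span grow. This is the natural description of many years of daily or hourly data, and it is also the setting of \citet{BCPV23} and of the recent local asymptotic normality theorem of \citet{ZX26}. All of this work is parametric. Roughness, however, concerns time scales far below the sampling interval. One must therefore ask whether it is learned from the data or merely extrapolated by the model. The question is not idle: \citet{CD24} find that realized volatility can look rough when spot volatility is a diffusion, and \citet{It26} reports data that pin down the tail of a memory kernel but not its short-time exponent. The minimax theory of \citet{CHLRS24} does not settle the matter, since it requires the sampling interval to shrink to zero.

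The classical expectation is negative. Distinct continuous-time models can have the same discrete-time law, which is the aliasing problem of \citet{Ph73} and \citet{HS83}. The known remedies include random sampling times \citep{SS60,DG04}, a finite-dimensional parameterization, and an observed reversible Markov state \citep{HS95,GHR04}. None of them covers a latent, non-Markovian and nonparametric volatility process with equidistant prices.

In this paper, we show that long memory is itself a remedy. Suppose the spot variance is the product of an independent log-normal factor with a power-law ACF and an arbitrary short-memory factor. Our main result, Theorem \ref{thm:main}, says that the law of returns at any single frequency then determines the law of the whole price path. This includes the roughness of volatility, its jumps, and its leverage within the day. Proposition \ref{prop:alias} shows that the conclusion fails without the power-law factor, although that factor may be arbitrarily small. Theorem \ref{thm:lev} removes the independence requirement when volatility is log-normal. To our knowledge, these are the first results that identify a nonparametric, non-Markovian volatility model from returns at a fixed frequency.

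The mechanism is as follows. Weighting the distribution of the data by a distant squared return shifts the Gaussian factor by its own ACF. This is the Cameron--Martin formula, in the form known for Palm distributions of log-Gaussian Cox processes \citep{CMW17}. Within a given day, the shift consists of a level, a smaller slope, a still smaller curvature, and so on. Under a power law these terms have different orders of magnitude and can be separated. The data then reveal how returns would respond to every deterministic intraday volatility pattern, and these responses determine the process. The idea that remote data can probe a local region through a power-law kernel also underlies results on the fractional Laplacian \citep{DSV17,GSU20}, where the inverse problem is exponentially unstable \citep{RS18}. We do not use those results, but we find a similar instability. Theorem \ref{thm:rate} shows that memory can be estimated at a polynomial rate, while roughness can be estimated at a logarithmic rate and not at any polynomial one.

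Section \ref{sec:theory} introduces the model and states the identification results. Section \ref{sec:view} gives examples and the rates of convergence. Section \ref{sec:concl} concludes. All proofs are in the appendix.

\section{Theoretical framework}\label{sec:theory}

\subsection{The price process}

We take the sampling interval as the unit of time and call it a day. The assumptions of this section are invariant to that choice. The log-price $X$ and the observed returns are
\begin{equation}\label{eq:model}
X_t=\int_0^t e^{G_s/2}\dd L_s,\qquad r_j=X_j-X_{j-1},\quad j=1,2,\dots
\end{equation}
Here $L$ is a continuous martingale in a filtration $(\mathcal F_t)$ with $\langle L\rangle_t=\int_0^tU_s\dd s$. The process $G$ is measurable, stationary and Gaussian, has a continuous ACF $\gamma$, and is independent of $\mathcal F_\infty$. Integrals are taken in the filtration $\mathcal F_t\vee\sigma(G)$. The spot variance is $\sigma_t^2=e^{G_t}U_t$.

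\begin{assumption}\label{ass:G}
The function $\gamma$ is infinitely differentiable at large lags, and there is a $\beta>0$ such that, for every $k\ge0$,
\[
|\gamma^{(k)}(u)|=u^{-\beta-k+o(1)},\qquad u\to\infty.
\]
Moreover, $G$ has a spectral density that is positive on some interval $(0,\lambda_0)$.
\end{assumption}

Long memory corresponds to $\beta\le1$, but faster power laws and slowly varying factors are allowed. No smoothness or shape is imposed on $\gamma$ over any bounded range of lags.

\begin{assumption}\label{ass:U}
The process $U$ is stationary and mean-square continuous, with $\E U_t=1$ and finite moments of all orders. For every $t\ge0$ and $k\ge1$,
\[
\E\big|\E[U_u\mid\mathcal F_t]-1\big|=O(u^{-k}),\qquad u\to\infty.
\]
\end{assumption}

Thus, forecasts of $U$ revert to the mean faster than any power. The process need not be Gaussian, Markovian or continuous, and its dependence on $L$ is otherwise unrestricted.

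\subsection{The aliasing problem}

If $G$ is absent, daily returns cannot tell smooth volatility from rough volatility, however long the sample.

\begin{proposition}\label{prop:alias}
Let $G=0$ and $H\in(0,1/2)$. There are two models satisfying Assumption \ref{ass:U} in which $(r_j)_{j\ge1}$ has the same law, such that the paths of $\sigma^2$ are infinitely differentiable in the first, and H\"older continuous of order $H$ but of no higher order in the second.
\end{proposition}

\subsection{Identification}

Our main result is that a power-law factor removes every such ambiguity.

\begin{theorem}\label{thm:main}
Let $X$ and $\tilde X$ be two processes of the form \eqref{eq:model}, each satisfying Assumptions \ref{ass:G} and \ref{ass:U}. If $(r_j)_{j\ge1}$ and $(\tilde r_j)_{j\ge1}$ have the same law, then $(X_t)_{t\ge0}$ and $(\tilde X_t)_{t\ge0}$ have the same law.
\end{theorem}

Neither $\gamma$ nor $\beta$ is assumed known, or equal across the two models. Since $\langle X\rangle_t=\int_0^t\sigma_s^2\dd s$, the joint law of price and spot variance is identified. The factorization of $\sigma^2$ is not, because a short-memory log-normal component can be moved between $e^G$ and $U$.

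\begin{remark}
It is essential that returns aggregate over the day. Suppose instead that $\log\sigma^2$ is observed without error at the integers, as in the theory of \citet{BCC26}. Let $\log U$ be Gaussian with ACF $(1-|x|^{2H})_+$, where $H\le1/2$. Its values at the integers are i.i.d.\ with a law that does not depend on $H$. Hence spot observations do not identify roughness even under long memory, whereas returns do.
\end{remark}

\begin{remark}
The continuity of $L$ is used only in the last step of the proof. If $L$ has jumps, finite moments of all orders and predictable variation $\int U\dd s$, the earlier steps still identify the law of $\int\varphi\dd X$ for every step function $\varphi\ge0$. By polarization, all joint moments of price increments, over arbitrarily short intervals, are then identified.
\end{remark}

In \eqref{eq:model}, leverage enters only through $U$. Many rough volatility models instead correlate the price with the noise that drives the power-law factor. We therefore also consider
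\begin{equation}\label{eq:volterra}
\mathrm{d}X_t=e^{Y_t/2}\dd B_t,\qquad Y_t=\mu+\int_{-\infty}^tK(t-s)^\top\mathrm{d}W_s,\qquad t\in\R,
\end{equation}
where $W$ is a finite-dimensional Brownian motion with first coordinate $B$, and $K$ is an unknown square-integrable kernel. Here $\gamma$ is the ACF of $Y$. The first coordinate of $K$ is the leverage function $\ell$.

\begin{assumption}\label{ass:K}
The kernel is continuously differentiable at large lags. For some $\beta,\epsilon>0$, the function $|\gamma'|$ is regularly varying at infinity with index $-\beta-1$, and $\int_u^\infty|K'(s)|^2\dd s=O(u^{-\beta-1-\epsilon})$.
\end{assumption}

\begin{theorem}\label{thm:lev}
Among the models \eqref{eq:volterra} that satisfy Assumption \ref{ass:K}, the law of $(r_j)_{j\ge1}$ determines $\mu$, $\gamma$ and, almost everywhere, $\ell$. It therefore determines the law of $(X_t-X_0)_{t\ge0}$.
\end{theorem}

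\section{A view toward roughness and long memory}\label{sec:view}

\subsection{Examples}

The Cauchy class of \citet{GS04} has $\gamma(u)=\nu^2(1+|u|^{2H})^{-\beta/(2H)}$. Its expansion in powers of $u^{-2H}$ can be differentiated term by term, and it satisfies Assumption \ref{ass:G}.

The fractional Ornstein--Uhlenbeck process with $H\ne1/2$ has spectral density proportional to $|\lambda|^{1-2H}/(\kappa^2+\lambda^2)$ \citep{CKM03}. It satisfies Assumption \ref{ass:G} with $\beta=2-2H$. Its kernel has derivative $O(u^{H-5/2})$, so it also satisfies Assumption \ref{ass:K}, for any correlation with the price.

Assumption \ref{ass:U} holds for the stationary Heston variance, for L\'evy-driven Ornstein--Uhlenbeck processes with all moments, for the exponential of a Gaussian moving average with the rough kernel $t^{H-1/2}e^{-\kappa t}$, and for independent products of these. It excludes the rough Heston variance, whose forecasts revert polynomially.

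\subsection{Rates of convergence}

We next ask how much data identification takes. Let $c(x)=\E[\sigma_0^2\sigma_x^2]/(\E\sigma_0^2)^2$. As in \citet{BCC26}, roughness and memory are the exponents of the ACF at zero and at infinity. Their roughness index is $\alpha=H-1/2$. In the log-normal case, $\sigma^2$ and $\log\sigma^2$ have the same exponents.

\begin{definition}\label{def:class}
For $\eta\in(0,1/8]$ and $M\ge1$, the class $\mathcal P(\eta,M)$ consists of the models that satisfy Assumptions \ref{ass:G} and \ref{ass:U}, have $\mathrm{d}L=U^{1/2}\mathrm{d}B$ for a Brownian motion $B$ independent of $U$, and meet the following conditions.
\begin{enumerate}
\item[(i)] $\gamma(0)\le M$, $M^{-1}\le U\le M$, and $(U_s)_{s\le t}$ is independent of $(U_s)_{s\ge t+1}$ for every $t$.
\item[(ii)] For some $\beta\in[\eta,1]$ and $A_\infty\in[M^{-1},M]$,
\[
\Big|\frac{\mathrm{d}^k}{\mathrm{d}u^k}\big(\gamma(u)-A_\infty u^{-\beta}\big)\Big|\le Mu^{-\beta-k-\eta},\qquad u\ge M,\quad k=0,1,2.
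\]
\item[(iii)] For some $H\in[\eta,1/2-\eta]$ and $A_0\in[M^{-1},M]$,
\[
|c(0)-c(x)-A_0x^{2H}|\le Mx^{2H+\eta},\qquad 0\le x\le1.
\]
\end{enumerate}
\end{definition}

Every member is both rough and long-range dependent, and the two ends of the ACF obey second-order conditions of the same polynomial strength. The two estimation problems are nevertheless very different.

\begin{theorem}\label{thm:rate}
Suppose that $r_1,\dots,r_n$ are observed.
\begin{enumerate}
\item There are estimators such that, uniformly over $\mathcal P(\eta,M)$,
\[
\hat\beta-\beta=O_\PP\big(n^{-\eta^2/12}\big),\qquad \hat H-H=O_\PP\big((\log n)^{-\eta^2/20}\big).
\]
\item If $M$ is large enough, depending on $\eta$, there is a $c_0>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\hat H}\ \sup_{\mathcal P(\eta,M)}\PP\big(|\hat H-H|\ge c_0(\log n)^{-8\eta}\big)\ge\frac12,
\]
where the infimum is over all estimators. This remains true if the law of $G$ is known.
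\end{enumerate}
\end{theorem}

A polynomial rate for memory is familiar from discrete-time volatility models \citep{HMS05}. The statements about $H$ should be compared with the rate $n^{-1/(4H+2)}$ that \citet{CHLRS24} obtain in a parametric model under infill sampling. Our estimator of $H$ measures the kurtosis of returns in the aftermath of an extreme return. Volatility then falls so steeply that each daily return is dominated by the first moments of the day. The estimator serves to prove attainability and is not meant for practical use.

\section{Conclusion}\label{sec:concl}

Roughness and long memory are usually viewed as rival or unrelated descriptions of volatility. We have shown that a log-normal long-memory factor makes roughness identifiable, along with every other intraday feature of the price, from returns at one fixed frequency. However, the information about roughness accumulates only logarithmically with the span. A root-$n$ standard error for $H$ at a fixed frequency therefore rests on the parametric model, and precise semiparametric evidence requires finer sampling.

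Several questions remain. The two logarithmic exponents in Theorem \ref{thm:rate} do not match. The lower bound uses a factor $U$ that is not log-normal, so it does not determine the rate in the purely log-normal subclass. We have also not treated a stochastic drift in the price, or long-range leverage together with a general $U$.

\appendix
\section{Mathematical proofs}

A tilde marks objects from the second of two models, and $C$ is a constant that may change from line to line. We write $O(u^{-\infty})$ for a term that is $O(u^{-k})$ for every $k$. Since $\E r_1^2=\E\sigma_0^2$, two models with the same law of returns can be rescaled by a common constant so that $\E\sigma_t^2=1$. We use this normalization throughout. The estimators below are scale invariant.

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mathcal T_N$ be the set of smooth functions $F:\R^N\to\mathbb C$ that, together with each of their derivatives, grow at most polynomially. For $F\in\mathcal T_N$ and $h\in C[0,N]$, put
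\[
r_j^h=\int_{j-1}^je^{h(t)/2}\dd X_t,\qquad\Psi_F(h)=\E F(r_1^h,\dots,r_N^h).
\]
By the Burkholder--Davis--Gundy inequality, $\varphi\mapsto\int_{j-1}^j\varphi\dd X$ is a bounded linear map from $C[0,N]$ into every $L^p$. Hence $h\mapsto F(r^h)$ is infinitely Fr\'echet differentiable into every $L^p$, with derivatives that are bounded on bounded sets. The same is true of $\Psi_F$. For a constant $z\in\R$,
\begin{equation}\label{eq:const}
\Psi_F(z+h)=\Psi_{F(e^{z/2}\,\cdot\,)}(h).
\end{equation}

Let $\be=(e_1,\dots,e_k)$ be a possibly empty tuple of positive integers. It has length $k$ and degree $|\be|=\sum e_i$. We write $\partial^{\be}$ for the derivative in the directions $t^{e_1},\dots,t^{e_k}$, and $\be_I$ for the subtuple indexed by $I\subset\{1,\dots,k\}$. Finally, $\gamma_u$ is the function $t\mapsto\gamma(u-t)$ on $[0,N]$.

\begin{lemma}\label{lem:probe}
Fix $F\in\mathcal T_N$ and $\be$. For $j>N$, let $F_j(x_1,\dots,x_j)=F(x_1,\dots,x_N)x_j^2$. Then
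\[
\partial^{\be}\Psi_{F_j}(0)=\sum_{I\subset\{1,\dots,k\}}\int_{j-1}^ju^{|\be_I|}\,\partial^{\be_{I^c}}\Psi_F(\gamma_u)\dd u+O(j^{-\infty}).
\]
\end{lemma}

\begin{proof}
The conditional It\^o isometry gives $\Psi_{F_j}(h)=\int_{j-1}^je^{h(u)}\E[F(r^h)e^{G_u}U_u]\dd u$. By Leibniz's rule,
\[
\partial^{\be}\Psi_{F_j}(0)=\sum_I\int_{j-1}^ju^{|\be_I|}\,\E[\Xi_Ie^{G_u}U_u]\dd u,\qquad\Xi_I=\partial^{\be_{I^c}}F(r^h)\big|_{h=0}.
\]
The variable $\Xi_Ie^{G_u}$ is measurable with respect to $\mathcal F_N\vee\sigma(G)$ and is bounded in $L^2$, uniformly in $u$. Since $G$ is independent of $\mathcal F_\infty$, we may replace $U_u$ with $\E[U_u\mid\mathcal F_N]$. Assumption \ref{ass:U} and the inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ then allow us to replace it with $1$, at a cost of $O(u^{-\infty})$.

Under the probability measure $e^{G_u}\cdot\PP$, the process $G$ is shifted by $\gamma(u-\cdot)$ and remains independent of $\mathcal F_\infty$, on which the measure is unchanged. Thus $\E[F(r^h)e^{G_u}]=\Psi_F(h+\gamma_u)$. Differentiating in $h$ gives $\E[\Xi_Ie^{G_u}]=\partial^{\be_{I^c}}\Psi_F(\gamma_u)$.
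\end{proof}

\begin{lemma}\label{lem:tail}
Under the hypothesis of Theorem \ref{thm:main}, $\gamma(u)-\tilde\gamma(u)=O(u^{-\infty})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:probe} with $N=1$, $F(x)=x^2$ and the empty tuple. Here $\Psi_F(h)=\int_0^1e^{h(t)}\dd t$ in both models. Hence $f=e^\gamma-e^{\tilde\gamma}$ satisfies
\[
\mathcal A_jf:=\int_{j-1}^j\int_0^1f(u-t)\dd t\dd u=O(j^{-\infty}).
\]
Fix $k\ge1$. If $p$ is a polynomial, then $j\mapsto\mathcal A_jp$ is a polynomial with the same leading term. So $\max_{1\le i\le k}|\mathcal A_ip|$ is a norm on the polynomials of degree less than $k$, and it is equivalent to the supremum norm on $[-1,k]$. Applying this to the Taylor polynomial of $f(j+\cdot)$ yields
\[
\sup_{[j-1,j+k]}|f|\le C\Big(\max_{1\le i\le k}|\mathcal A_{j+i}f|+\sup_{[j-1,j+k]}|f^{(k)}|\Big).
\]
By Assumption \ref{ass:G} and the chain rule, $f^{(k)}(u)=O(u^{-k})$. As $k$ is arbitrary and both ACFs are bounded, the claim follows.
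\end{proof}

\begin{lemma}\label{lem:taylor}
Let $D_F=\Psi_F-\tilde\Psi_F$. Then $\partial^{\be}D_F(z)=0$ for all $N$, all $F\in\mathcal T_N$, all tuples $\be$ and all constants $z$.
\end{lemma}

\begin{proof}
We use induction on the degree and, for a given degree, on the length. By \eqref{eq:const}, it suffices at each stage to treat $z=0$ for all $N$ and $F$. The case of the empty tuple is the hypothesis of the theorem.

Consider a tuple $(\be,l)$ of degree $d=|\be|+l$ and length $k+1$. The claim holds for $\be$, so $\partial^{\be}D_{F_j}(0)=0$. We apply Lemma \ref{lem:probe} in both models and use Lemma \ref{lem:tail} to replace $\tilde\gamma_u$ with $\gamma_u$. This gives
\begin{equation}\label{eq:rec}
\sum_I\int_{j-1}^ju^{|\be_I|}\,\partial^{\be_{I^c}}D_F(\gamma_u)\dd u=O(j^{-\infty}).
\end{equation}
Call a term negligible if it is $O(u^{-\beta-l-\epsilon})$ for some $\epsilon>0$. Uniformly on $[0,N]$,
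\[
\gamma_u(t)=\gamma(u)+\sum_{i=1}^da_i(u)t^i+O(u^{-\beta-d-1+o(1)}),\qquad a_i(u)=\frac{(-1)^i\gamma^{(i)}(u)}{i!}.
\]
Since $u^{|\be_I|}\le u^{d-l}$, the remainder makes a negligible contribution to \eqref{eq:rec}. Next, expand $\partial^{\be_{I^c}}D_F$ to order $d$ around the constant $\gamma(u)$. The remainder of this expansion contributes $O(u^{d-l-(d+1)(\beta+1)+o(1)})$, which is negligible too. The terms that remain are
\[
\frac{u^{|\be_I|}}{m!}\,a_{i_1}(u)\cdots a_{i_m}(u)\,\partial^{(\be_{I^c},i_1,\dots,i_m)}D_F(\gamma(u)),\qquad0\le m\le d.
\]
The tuple in this term has degree $d'=d-l-|\be_I|+i_1+\dots+i_m$. There are three cases.
\begin{itemize}
\item If $d'<d$, which includes $m=0$, the term vanishes by induction.
\item If $d'>d$, or if $d'=d$ and $m\ge2$, the term is $O(u^{-m\beta-l-(d'-d)+o(1)})$, which is negligible.
\item If $d'=d$, $m=1$ and $I\ne\emptyset$, the tuple has length at most $k$, so the term vanishes by induction.
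\end{itemize}
The only term left has $I=\emptyset$, $m=1$ and $i_1=l$. Replacing its argument $\gamma(u)$ with $0$ costs $O(u^{-2\beta-l+o(1)})$. Therefore, for some $\epsilon>0$,
\[
\partial^{(\be,l)}D_F(0)\int_{j-1}^ja_l(u)\dd u=O(j^{-\beta-l-\epsilon}).
\]
For large $u$, the function $a_l$ is continuous and nonzero, so it has constant sign. The integral thus has modulus $j^{-\beta-l+o(1)}$. Letting $j\to\infty$ gives $\partial^{(\be,l)}D_F(0)=0$.
\end{proof}

We now complete the proof. Fix $N$ and write $X(\varphi)=\int_0^N\varphi\dd X$.

\medskip\noindent\emph{Step 1: nonnegative integrands.} Take $F(x)=\exp(\mathrm{i}\sum x_j)$. Differentiating the identity of Lemma \ref{lem:taylor} in $z$ shows that every derivative of $D_F$ at $0$ vanishes in all polynomial directions. By the Weierstrass theorem, it vanishes in all directions in $C[0,N]$.

Let $E_k$ be the set of frequencies in $(0,1)$ at which both spectral densities exceed $1/k$. It has positive measure for large $k$. Let $\mathcal H$ be the linear space of functions $h(t)=\mathrm{Re}\int_{E_k}e^{\mathrm{i}\lambda t}a(\lambda)\dd\lambda$, where $k\ge1$ and $a$ is bounded and complex. This space is dense in $C[0,N]$. Indeed, the Fourier transform of an annihilating measure is entire and vanishes on a set of positive measure, so the measure is zero.

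In each model, any $h\in\mathcal H$ can be written as $h(t)=\mathrm{cov}(G_t,\xi)$, with $\xi$ in the centered Gaussian space of $G$. By the Cameron--Martin formula,
\[
\Psi_F(sh)=\E\big[F(r_1,\dots,r_N)\exp(s\xi-s^2\E\xi^2/2)\big],
\]
which is an entire function of $s$. So $s\mapsto D_F(sh)$ is entire with zero Taylor series, and $D_F(h)=0$. By continuity, $D_F=0$ on $C[0,N]$. This proves
\begin{equation}\label{eq:cone}
\E e^{\mathrm{i}X(\varphi)}=\E e^{\mathrm{i}\tilde X(\varphi)}
\end{equation}
for continuous $\varphi>0$. As $\E X(\varphi)^2=\int\varphi^2$, it extends to all nonnegative $\varphi\in L^2[0,N]$.

\medskip\noindent\emph{Step 2: the quadratic variation.} Log-normal tails prevent us from continuing \eqref{eq:cone} analytically to signed $\varphi$. We first create a damping factor with rapidly varying integrands, a device that goes back to \citet{Ro80}. Fix $\lambda>0$. Let $\psi_k=(\lambda k)^{1/2}$ on $\bigcup_i[i/k,i/k+k^{-2}]$ and $\psi_k=0$ elsewhere, and put $Z^k=\int_0^\cdot\psi_k\dd X$.

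Since $\sigma^2$ is mean-square continuous, $\langle Z^k\rangle_t\to\lambda\langle X\rangle_t$ in probability. Also, $\E\langle Z^k,X\rangle_t=\int_0^t\psi_k\to0$, and $Z^k$ is orthogonal to every bounded martingale that is orthogonal to $X$. Under these three conditions, \citet[Theorem IX.7.3]{JS03} states that $Z_N^k$ converges stably to $(\lambda\langle X\rangle_N)^{1/2}$ times an independent standard normal variable. Applying \eqref{eq:cone} to $\varphi+\psi_k$ and letting $k\to\infty$, we find that
\begin{equation}\label{eq:damp}
\E\exp\big(\mathrm{i}X(\varphi)-\lambda\langle X\rangle_N/2\big)
\end{equation}
is the same in both models for every bounded $\varphi\ge0$.

\medskip\noindent\emph{Step 3: signed integrands.} Let $g$ be any real step function and take $\varphi=1+z(g-1)$ in \eqref{eq:damp}. For real $y$ with $y^2\|g-1\|_\infty^2\le\lambda$, the exponential supermartingale inequality gives
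\[
\E\exp\big(yX(g-1)-\lambda\langle X\rangle_N/2\big)\le1.
\]
Hence \eqref{eq:damp} is analytic in $z$ on a strip around the real axis. The two models agree for small real $z$, so they agree at $z=1$. Letting $\lambda\downarrow0$ yields $\E e^{\mathrm{i}X(g)}=\E e^{\mathrm{i}\tilde X(g)}$. Since $g$ and $N$ are arbitrary, $X$ and $\tilde X$ have the same finite-dimensional distributions. \qed

\subsection{Proof of Proposition \ref{prop:alias}}

Let $q$ be smooth, even and supported on $[-1/8,1/8]$, with $-1/4\le q'<0$ on $(0,1/8)$. Write $\{q>y\}=(-x(y),x(y))$ for $0<y<q(0)$, so that $x'\le-4$. Choose $g\in C^1$ with compact support in $(0,q(0))$ and $|g'|\le1$, such that $g'$ is H\"older of order $H$ and of no higher order. Define $\tilde q\ge0$ by
\[
\{\tilde q>y\}=\big(g(y)-x(y),\,g(y)+x(y)\big).
\]
On its two monotone branches, $\tilde q'=1/(g'\mp x')\circ\tilde q$. So $|\tilde q'|\le1/3$, and $\tilde q'$ has the same H\"older order as $g'$.

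From a unit Poisson process on $\R$, retain the points $\tau$ that have no other point within distance $1/4$. Put $Q(t)=\sum_\tau q(t-\tau)$, $U=1+Q'$ and $\mathrm{d}L=U^{1/2}\mathrm{d}B$, with $B$ independent. Build the second model from $\tilde q$ in the same way. Both satisfy Assumption \ref{ass:U}, since the range of dependence is finite.

The variables $Q(j)$ depend on disjoint parts of the Poisson process, so they are i.i.d. Their law is given by $\PP(Q(0)>y)=e^{-1/2}\,\mathrm{Leb}\{q>y\}$ for $y>0$, and this is the same for $\tilde q$. Given $U$, the returns are independent centered normal variables with variances $1+Q(j)-Q(j-1)$. Their law is therefore the same in both models. \qed

\subsection{Proof of Theorem \ref{thm:lev}}

By stationarity, the two-sided sequence $(r_j)_{j\in\mathbb Z}$ has the same law in both models. In this proof, $\sigma^2=e^Y$ and $r_j^b=\int_{j-1}^je^{bt/2}\dd X_t$ for $b\in\R$.

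\medskip\noindent\emph{Step 1: an extreme past return creates a linear trend.} Let $\Q$ have density proportional to $r_{-R}^{2m}$. Suppose that $R,m\to\infty$ along integers with $m\gamma'(R)\to b\in\R$. For $t\in[0,N]$, set
\[
h(t)=\int_{-\infty}^{-R}K(t-s)^\top\mathrm{d}W_s,\qquad\xi_t=h(t)-h(0).
\]
The variance $v$ of $\xi_t$ is at most $N^2\int_R^\infty|K'|^2$. Since $m\le R^{\beta+1+o(1)}$, Assumption \ref{ass:K} gives $vm\log^2m\to0$. For $u\in[-R-1,-R]$, let
\[
k(u)=\mathrm{cov}(\xi_t,Y_u)=\gamma(t-u)-\gamma(-u),\qquad w(u)=\ell(t-u)-\ell(-u).
\]
Then $\int w^2\le v$, and regular variation gives $mk(u)\to bt$ uniformly in $u$ and $t$. By the Cameron--Martin formula, $\E[e^{\lambda\xi_t}r_{-R}^{2m}]=e^{\lambda^2v/2}\,\E\check r^{2m}$, where
\[
\check r=\int_{-R-1}^{-R}e^{\lambda k(u)/2}\sigma_u\big(\mathrm{d}B_u+\lambda w(u)\dd u\big).
\]
For a continuous martingale started at zero and $p\ge2$, the $L^p$ norms of its terminal value and of the square root of its quadratic variation are within a factor $p$ of each other \citep{Bu88}. We use this in both directions, and apply the Cauchy--Schwarz inequality to the drift, to obtain
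\[
\|\check r\|_{2m}\le2m\,\big(2m+|\lambda|v^{1/2}\big)\exp\big(\sup_u\lambda k(u)/2\big)\,\|r_{-R}\|_{2m}.
\]
Since $(2m+y)^{2m}\le(2m)^{2m}e^y$ for $y\ge0$, it follows that
\[
\log\E_\Q e^{\lambda(\xi_t-bt)}\le\lambda^2v/2+|\lambda|v^{1/2}+|\lambda|\sup_u|mk(u)-bt|+4m\log(2m).
\]
For $\lambda=\pm m\log^2m$, the right-hand side is $o(|\lambda|)$. By Jensen's inequality, $\E_\Q e^{p|\xi_t-bt|}\to1$ for each fixed $p>0$, uniformly in $t\in[0,N]$.

Now $e^{-h(0)/2}r_j=\int_{j-1}^je^{\xi_t/2}e^{(Y_t-h(t))/2}\dd B_t$. Under $\Q$, the increments of $W$ after $-R$ are still Brownian and are independent of $\xi$. By the It\^o isometry, replacing $\xi_t$ with $bt$ causes an error that vanishes in $L^2(\Q)$. The resulting vector has the same law under $\Q$ as under $\PP$, and it converges in $L^2(\PP)$ to $(r_j^b)_{j\le N}$. Hence, under $\Q$,
\begin{equation}\label{eq:weak}
e^{-h(0)/2}(r_1,\dots,r_N)\overset{d}{\longrightarrow}(r_1^b,\dots,r_N^b).
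\end{equation}

\medskip\noindent\emph{Step 2: the law under a trend is identified.} Let $\delta_R=\max(|\gamma'(R)|,|\tilde\gamma'(R)|)$. Along a subsequence, $(\gamma'(R),\tilde\gamma'(R))/\delta_R\to(\omega,\tilde\omega)$ with $\max(|\omega|,|\tilde\omega|)=1$. For $a>0$, take $m=\lceil a/\delta_R\rceil$ in both models. Then \eqref{eq:weak} holds with $b=a\omega$ and $\tilde b=a\tilde\omega$, respectively.

The sequence $e^{-b(j-1)/2}r_j^b$ is stationary and ergodic, with second moment $z_b=\int_0^1e^{bt}\dd t$. In particular, $\PP(r_1^b=\dots=r_N^b=0)\to0$ as $N\to\infty$. Let $\Phi_N:\R^N\to[-1,1]$ be invariant to positive scaling and continuous away from the origin. As $\E_\Q\Phi_N(r)$ is the same in both models, \eqref{eq:weak} implies
\begin{equation}\label{eq:dir}
\E\Phi_N(r^b)-\E\Phi_N(\tilde r^{\tilde b})\to0,\qquad N\to\infty.
\end{equation}
Suppose $\tilde b<b$, and take $\Phi_N(x)=\sum_{N/2<j\le N}e^{-bj}x_j^2\big/\sum_{j\le N}e^{-bj}x_j^2$. The first expectation in \eqref{eq:dir} tends to $1/2$ and the second to $0$, which is a contradiction. By symmetry, $b=\tilde b$, so $\omega=\tilde\omega=\pm1$.

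Next, let $\Phi_N$ be a bounded continuous function of
\[
(x_1,\dots,x_k)\Big(\frac1{Nz_b}\sum_{j\le N}e^{-b(j-1)}x_j^2\Big)^{-1/2}.
\]
By the ergodic theorem and \eqref{eq:dir}, $(r_j^b)$ and $(\tilde r_j^b)$ have the same law for all $b$ in a half-line. The moments of $\sum_{j\le N}r_j^b$ are entire functions of $b$, so they agree for all $b$. Taking $b=-a$ and letting $N\to\infty$, we conclude that the moments of
\[
I_a=\int_0^\infty e^{-at/2}\dd X_t
\]
agree in the two models for every $a>0$.

\medskip\noindent\emph{Step 3: third and fourth moments.} Put $S_t=\int_0^te^{-as/2}\dd X_s$. Weighting by $\sigma_t^2$ shifts $Y_s$ by $\gamma(t-s)$ and gives $B$ the drift $\ell(t-s)$. With $\psi_s=e^{-as/2+\gamma(t-s)/2}$, we thus have
\[
\E[S_t^i\sigma_t^2]=\E\Big(\int_0^t\psi_s\sigma_s\big(\mathrm{d}B_s+\ell(t-s)\dd s\big)\Big)^i,\qquad i=1,2.
\]
Moreover, $\E\sigma_s=e^{-\gamma(0)/8}$ and $\E[\sigma_u\sigma_s]=e^{(\gamma(s-u)-\gamma(0))/4}$. Weighting by $\sigma_s$ in the same way gives
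\[
\E\Big[\sigma_s\int_0^s\psi_u\sigma_u\dd B_u\Big]=\frac12\int_0^s\psi_u\E[\sigma_u\sigma_s]\ell(s-u)\dd u.
\]
It\^o's formula yields $\E I_a^3=3\int_0^\infty e^{-at}\E[S_t\sigma_t^2]\dd t$ and $\E I_a^4=6\int_0^\infty e^{-at}\E[S_t^2\sigma_t^2]\dd t$. Substituting and integrating out the earliest time point, we get
\[
\E I_a^3=\frac2a\int_0^\infty e^{-ax}\Lambda(x)\dd x,\qquad\E I_a^4=\frac3a\int_0^\infty e^{-ax}\Omega(x)\dd x,
\]
where
\begin{align*}
\Lambda(x)&=e^{\gamma(x)/2-\gamma(0)/8}\ell(x),\qquad\Omega(x)=e^{\gamma(x)}+2\int_0^{2x/3}\Theta(p,x-3p/2)\dd p,\\
\Theta(p,q)&=e^{(\gamma(p)-\gamma(0))/4+\gamma(q)/2+\gamma(p+q)/2}\,\ell(q)\big(\ell(p)/2+\ell(p+q)\big).
\end{align*}
By uniqueness of the Laplace transform, $\Lambda=\tilde\Lambda$ and $\Omega=\tilde\Omega$ almost everywhere.

\medskip\noindent\emph{Step 4: inversion.} The integral in $\Omega(x)$ is at most $C\int_0^x\ell^2$ in modulus, which vanishes as $x\downarrow0$. Hence $\gamma(0)=\tilde\gamma(0)$, and so $\mu=\tilde\mu$. Expressing $\ell$ and $\tilde\ell$ through the common function $\Lambda\in L^2$, we obtain
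\[
|\Theta-\tilde\Theta|(p,q)\le C|\Lambda(q)|\big(|\Lambda(p)|+|\Lambda(p+q)|\big)\sup_{[0,p+q]}|\gamma-\tilde\gamma|.
\]
Suppose that $x_0=\sup\{x:\gamma=\tilde\gamma\text{ on }[0,x]\}$ is finite, and let $x\in(x_0,x_0+\delta)$. With $q=x-3p/2$ we have $p+q=x-p/2$, so the difference above vanishes unless $p<2\delta$. By the Cauchy--Schwarz inequality, for almost every such $x$,
\[
|\gamma(x)-\tilde\gamma(x)|\le C\Big(\sup_{y\ge0}\int_y^{y+3\delta}\Lambda^2\Big)\sup_{[0,x_0+\delta]}|\gamma-\tilde\gamma|.
\]
For small $\delta$, the factor in front of the last supremum is below $1/2$. By continuity, $\gamma=\tilde\gamma$ on $[0,x_0+\delta]$, which is a contradiction. So $\gamma=\tilde\gamma$, and then $\ell=\tilde\ell$ almost everywhere. The triple $(\mu,\gamma,\ell)$ determines the joint Gaussian law of $Y$ and the increments of $B$, and hence the law of the increments of $X$. \qed

\subsection{Proof of Theorem \ref{thm:rate}, part 1}

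All bounds are uniform over $\mathcal P(\eta,M)$. We extend the model to negative times by stationarity. We can write $r_j=V_j^{1/2}\varepsilon_j$, where $V_j=\int_{j-1}^j\sigma_t^2\dd t$ and the $\varepsilon_j$ are i.i.d.\ standard normal and independent of $\sigma$. Also,
\begin{equation}\label{eq:mom}
\E\prod_{i=1}^p\sigma_{t_i}^2=\E\Big[\prod_{i=1}^pU_{t_i}\Big]\exp\Big(\sum_{i<i'}\gamma(t_i-t_{i'})\Big).
\end{equation}

\medskip\noindent\emph{Step 1: sample moments.} Let $\phi$ be a product of $p$ squared returns, with repetitions allowed, whose indices lie in a window of length at most $\sqrt n$. Suppose $p^2=o(\log n)$. Let $\bar\phi$ be the average of its time shifts within the sample.

By \eqref{eq:mom} and condition (i), $\E\phi^2\le e^{Cp^2}(\E\phi)^2$. If $\phi'$ is a shift of $\phi$ by at least $3\sqrt n$, the factors involving $U$ and $\varepsilon$ are independent of those in $\phi$. Then \eqref{eq:mom} and condition (ii) give $\E[\phi\phi']\le(\E\phi)^2\exp(Cp^2n^{-\eta/2})$. So, for large $n$,
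\begin{equation}\label{eq:var}
\E\big(\bar\phi/\E\phi-1\big)^2\le C\big(n^{-1/2}e^{Cp^2}+p^2n^{-\eta/2}\big)\le n^{-\eta/3}.
\end{equation}

\medskip\noindent\emph{Step 2: memory.} We have $c(x)=e^{\gamma(x)}$ for $x\ge1$. Hence
\[
\rho_k:=\E[r_1^2r_{1+k}^2]/(\E r_1^2)^2-1=A_\infty k^{-\beta}\big(1+O(k^{-\eta})\big).
\]
Take $k=\lceil n^{\eta/12}\rceil$. By \eqref{eq:var}, the sample versions of $\rho_k$ and $\rho_{2k}$ have relative error $O_\PP(k^\beta n^{-\eta/6})=O_\PP(n^{-\eta/12})$. Let $\hat\beta$ be $\log_2|\hat\rho_k/\hat\rho_{2k}|$, projected onto $[\eta,1]$. Then $\hat\beta-\beta=O_\PP(n^{-\eta^2/12})$.

\medskip\noindent\emph{Step 3: roughness.} Let $R=\lceil(\log n)^{1/5}\rceil$ and $J=\lceil R^{1/4}\rceil$, and define
\[
\mathcal K_m=\frac{\E[r_{-R}^{2m}r_{J+1}^4]}{3\,\E[r_{-R}^{2m}r_1^2r_{2J+1}^2]}=\frac{\E[V_{-R}^mV_{J+1}^2]}{\E[V_{-R}^mV_1V_{2J+1}]}.
\]
Suppose that $m\asymp R^{1+\beta+\eta/4}$, so that $b:=-m\gamma'(R)\asymp R^{\eta/4}$. For $u_1,\dots,u_m\in[-R-1,-R]$ and $s,t\in[0,2J+1]$, equation \eqref{eq:mom} gives
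\[
\E\Big[\sigma_s^2\sigma_t^2\prod_i\sigma_{u_i}^2\Big]=c(t-s)\,e^{h(s)+h(t)}\,\E\prod_i\sigma_{u_i}^2,\qquad h(t)=\sum_{i=1}^m\gamma(t-u_i).
\]
By condition (ii), $h(t)=h(0)-bt+O(bJ^2/R)$, uniformly in the $u_i$, and $bJ^2/R=O(1/b)$. The integral over the $u_i$ therefore cancels from the ratio, up to a factor $1+O(1/b)$. So does the factor $e^{-2bJ}$. If $S$ and $T$ are independent with density proportional to $e^{-bx}$ on $[0,1]$, we are left with
\[
\mathcal K_m=\frac{\E c(T-S)}{\E c(2J+T-S)}\big(1+O(1/b)\big).
\]
The denominator is $1+O(J^{-\beta})=1+O(1/b)$. The law of $|T-S|$ is within $O(e^{-b})$, in total variation, of the exponential law with rate $b$. Since $2H+\eta<1$, condition (iii) yields
\[
\mathcal K_m=c(0)-A_0\Gamma(1+2H)b^{-2H}+O(b^{-2H-\eta}).
\]
Doubling $m$ doubles $b$. Consequently,
\begin{equation}\label{eq:H}
\frac12\log_2\Big|\frac{\mathcal K_{2m}-\mathcal K_m}{\mathcal K_{4m}-\mathcal K_{2m}}\Big|=H+O(b^{-\eta})=H+O\big((\log n)^{-\eta^2/20}\big).
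\end{equation}

Let $\hat H$ be the sample version of the left-hand side, evaluated at $\hat m=\lceil R^{1+\hat\beta+\eta/4}\rceil$. By Step 2, $\hat m\asymp R^{1+\beta+\eta/4}$ with probability tending to one. Also, $4\hat m\le8R^{2+1/32}$, and the square of this bound is $o(\log n)$. By \eqref{eq:var}, Chebyshev's inequality and a union bound, the sample moments for all $m\le8R^{2+1/32}$ have relative error at most $n^{-\eta/8}$, with probability tending to one. This error is negligible in \eqref{eq:H}. \qed

\subsection{Proof of Theorem \ref{thm:rate}, part 2}

We build two models whose short-memory factors have almost the same polynomial moments within each day. The use of moment matching for lower bounds is standard, see \citet{LNS99}. In both models, $G$ has the Cauchy ACF $\gamma(x)=(1+x^2/9)^{-1/4}$. Set
\[
D=\lceil2\log_2n\rceil,\qquad\epsilon=D^{-8},\qquad\delta=\epsilon^\eta.
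\]
The variogram of an ACF $k$ is $k(0)-k(x)$. Constants do not depend on $n$.

\medskip\noindent\emph{Step 1: two roughness indices.} For a small fixed $a>0$, define on $(0,1]$
\[
w_0(y)=ay^{-1/2},\qquad w_*(y)=ay^{-1/2}\big((\epsilon/y)^\delta-1\big)_+.
\]
Let $k_0$ and $k_*$ be the ACFs $\int_0^1(1-|x|/y)_+w(y)\dd y$ with $w=w_0$ and $w=w_*$. Their variograms $g_0$ and $g_*$ are $\int_0^1\min(1,x/y)w(y)\dd y$. In particular, $g_0(x)=4ax^{1/2}-2ax$ on $[0,1]$.

The weight $w_0+w_*$ equals $\bar w(y)=a\epsilon^\delta y^{-1/2-\delta}$ on $(0,\epsilon]$. On $(\epsilon,1]$, the two differ by at most $ay^{-1/2}\delta\log(y/\epsilon)\le ay^{-1/2+\eta}/\eta$. Comparing with the integral against $\bar w$ over $(0,\infty)$, we get
\begin{equation}\label{eq:vario}
g_0(x)+g_*(x)=\frac{a\epsilon^\delta}{1/4-\delta^2}\,x^{1/2-\delta}+O(x^{1/2+\eta}),\qquad0\le x\le1,
\end{equation}
where $\epsilon^\delta\to1$. Furthermore, $k_*(0)\le C\epsilon^{1/2}$ and $\int_0^1k_*\le C\epsilon^{3/2}$.

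\medskip\noindent\emph{Step 2: matching moments.} Let $P$ be the polynomial of degree less than $2D$ such that $q(x)=(1-x)^2P(x)$ satisfies
\[
\int_0^1x^iq(x)\dd x=\int_0^1x^ik_*(x)\dd x,\qquad0\le i<2D.
\]
Markov's inequality on $[0,1]$ states that $\|P'\|_\infty\le8D^2\|P\|_\infty$. So $|P|\ge\|P\|_\infty/2$ on an interval of length $1/(16D^2)$, and
\[
\|P\|_\infty^2\le CD^6\int_0^1(1-x)^2P^2\dd x=CD^6\int_0^1Pk_*\dd x\le CD^6\epsilon^{3/2}\|P\|_\infty.
\]
Two further applications of Markov's inequality give $\|q''\|_\infty\le2\zeta$, where $\zeta=CD^{10}\epsilon^{3/2}=CD^{-2}$. Extend $q$ by zero beyond $1$, and put
\[
k_1(x)=\zeta(1-|x|)_+^2,\qquad k_2(x)=k_1(x)-q(|x|)+k_*(x).
\]
The function $k_1-q$ is convex on $[0,\infty)$, vanishes beyond $1$, and is $4\zeta$-Lipschitz. By P\'olya's criterion, its even extension is an ACF. Thus $k_1$ and $k_2$ are ACFs supported on $[-1,1]$, with variances $O(D^{-2})$ and variograms $O(x)$ and $g_*(x)+O(x)$, respectively.

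Let $Z_i$ be a centered stationary Gaussian process with ACF $k_i$, for $i=0,1,2$. Consider the variables
\begin{equation}\label{eq:cell}
\int_{j-1}^jt^lZ_i(t)\dd t,\qquad1\le j\le n,\quad0\le l<D.
\end{equation}
The covariance of any two of them is the integral over $[0,1]$ of $k_i$ against a polynomial of degree less than $2D$. It is therefore the same for $i=1$ and $i=2$. We can thus couple $Z_1$ and $Z_2$ so that the variables \eqref{eq:cell} coincide. We take $(Z_1,Z_2)$, $Z_0$ and $G$ to be independent.

\medskip\noindent\emph{Step 3: positivity.} Fix a smooth odd function $\chi$ with bounded derivatives, $|\chi|\le1/5$, and $\chi(z)=z$ for $|z|\le1/8$. For a centered stationary Gaussian process $Z$ with variance $v$ and variogram $g$, put
\[
Z^\circ=\theta^{-1/2}\chi(Z),\qquad\theta=\E\chi'(Z(0))^2.
\]
For small $v$, Gaussian tail bounds give $|Z^\circ|\le1/4$ and $\|Z^\circ(t)-Z(t)\|_2\le Ce^{-1/(Cv)}$. Moreover, $Z^\circ$ has variogram $g+O(g^2)$, uniformly in small $v$. To see this, let $b_l$ be the coefficients of $\chi(v^{1/2}\cdot)$ in the orthonormal Hermite basis. The variogram of $\chi(Z)$ is $\sum_lb_l^2\big(1-(1-g/v)^l\big)$. Now use Taylor's formula together with $\sum lb_l^2=v\theta$ and $\sum l(l-1)b_l^2=v^2\E\chi''(Z(0))^2$.

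For $i=1,2$, define $U^{(i)}=1+Z_0^\circ+Z_i^\circ$, with $a$ small enough for the preceding bounds to apply to $Z_0$. This process takes values in $[1/2,3/2]$, has mean one, and has range of dependence at most one. Since $\gamma$ is smooth and even, $c(0)-c(x)$ equals $e^{\gamma(0)}$ times the variogram of $U^{(i)}$, up to $O(x^2)$. In view of \eqref{eq:vario}, both models belong to $\mathcal P(\eta,M)$ for a large fixed $M$ and all large $n$, with
\[
H_1=1/4,\qquad H_2=1/4-\delta/2.
\]

\medskip\noindent\emph{Step 4: total variation.} The function $\E[e^{G_0}e^{G_x}]=e^{\gamma(x)}$ is analytic on the complex disk $|x|<3$. By Cauchy's estimate, the $D$th mean-square derivative of $e^G$ has second moment at most $C(2D)!\,2^{-2D}\le C(D!)^2$. Let $p_j$ be the Taylor polynomial of $e^G$ of degree $D-1$ at the midpoint of day $j$. Then $\|e^{G_t}-p_j(t)\|_2\le C2^{-D}$ throughout that day.

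By the coupling, $\int_{j-1}^jp_j(Z_1-Z_2)\dd t=0$. Therefore,
\[
V_j^{(1)}-V_j^{(2)}=\int_{j-1}^j(e^G-p_j)(Z_1-Z_2)\dd t+\int_{j-1}^je^G\big((Z_1^\circ-Z_1)-(Z_2^\circ-Z_2)\big)\dd t.
\]
By independence, this has $L^2$ norm at most $C2^{-D}+Ce^{-D^2/C}\le C2^{-D}$. Jensen's inequality gives $\|1/V_j^{(i)}\|_2\le C$.

Given the $V_j^{(i)}$, the returns are independent and normal. The total variation distance between $N(0,V)$ and $N(0,V')$ is at most $|V-V'|/\min(V,V')$. Summing over $j$ and applying the Cauchy--Schwarz inequality, the two laws of $(r_1,\dots,r_n)$ are within $Cn2^{-D}\le C/n$ of each other.

It follows that any estimator errs by at least $\delta/4$, with probability at least $1/2-C/n$, in one of the two models. Since $\delta=D^{-8\eta}\asymp(\log n)^{-8\eta}$, the proof is complete. \qed

\end{document}
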